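# A short proof of weak–strong uniqueness and exponential convergence for area-preserving crystalline flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. Kim proved that planar area-preserving crystalline flat flows agree with the classical ODE evolution, and that they converge exponentially to unions of Wulff shapes. We give short proofs of both theorems that use no regularity theorem for the discrete minimizers. The first follows from one energy competitor, and the second from one quadratic identity. The proofs also remove Kim's angle and genericity hypotheses, and improve the error of the scheme from $\sqrt\tau$ to $\tau$.

## 1. Introduction

### Setting

Let $W\subset\mathbb R^2$ be a compact convex set, not necessarily symmetric, with $0$ in its interior. Put $\phi(\nu)=\max_{z\in W}z\cdot\nu$, let $\partial\phi(\nu)$ be the set of maximizers, and let $\phi^\circ$ be the gauge of $W$. The crystalline case is that of a polygon $W$.

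We identify a set of finite perimeter with its points of density one, and write
$$P(E)=\int_{\partial^*E}\phi(\nu_E)\,d\mathcal H^1,\qquad d_F(x)=\inf_{y\in F}\phi^\circ(x-y)-\inf_{y\notin F}\phi^\circ(y-x).$$
The signed distance $d_F$ decreases as $F$ grows, and
$$d_F(x)-d_F(y)\le\phi^\circ(x-y).\tag{1}$$

Fix an area $m>0$ and a time step $\tau>0$. A *discrete flow* starts from a bounded set $E_0$ of finite perimeter. Given $F=E_{k-1}$, the set $E_k$ is any minimizer of
$$\mathcal F(E)=P(E)+\frac1\tau\int_E d_F+\frac1{\sqrt\tau}\big||E|-m\big|.$$
Put $E^\tau(t)=E_{\lfloor t/\tau\rfloor}$. A *flat flow* from $E_0$ is a family $E(t)$ such that, with $m=|E_0|$ and along some sequence $\tau\to0$, we have $E^\tau(t)\to E(t)$ in $L^1$ for every $t$.

The *ODE flow* is the classical evolution with normal velocity $\phi(\nu)(\bar\kappa-\kappa)$. Its definition is recalled in §2.

### Results

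**Theorem A.** *Let $W$ be a polygon and let $S(t)$, $0\le t\le T$, be an ODE flow of area $m$. There are $C,\delta>0$ such that every discrete flow with $\tau+\|d_{E_0}-d_{S(0)}\|_\infty\le\delta$ satisfies*
$$\|d_{E^\tau(t)}-d_{S(t)}\|_\infty\le C\big(\tau+\|d_{E_0}-d_{S(0)}\|_\infty\big),\qquad 0\le t\le T.$$
*In particular, if $E_0=S(0)$, the Hausdorff distance $d_H(E^\tau(t),S(t))$ is $O(\tau)$, and every flat flow from $E_0$ equals $S(t)$ on $[0,T]$.*

**Theorem B.** *Let $E(t)$ be a flat flow from a bounded set of finite perimeter and area $m$.*

1. *There is a union $E_\infty=\bigcup_{j=1}^n(x_j+RW)$ of Wulff shapes with disjoint interiors such that $|E_\infty|=m$ and $|E(t)\Delta E_\infty|\le Ce^{-t/C}$.*
2. *If $W$ is a polygon and these shapes are at positive distance from each other, then $E(t)$ is an ODE flow from some time on, and $d_H(E(t),E_\infty)\le Ce^{-t/C}$ for all $t\geq 0$.*

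### Previous work

Kim [K] proved both theorems for polygons whose adjacent normals differ by less than $90^\circ$. His version of Theorem A has $E_0=S(0)$ and error $O(\sqrt\tau)$, and it assumes that facets merge at distinct times. To my knowledge, his are the only previous proofs.

Consistency was known earlier for unforced crystalline flow of polygons [AT], for the isotropic volume-preserving flow [JN], and for smooth anisotropies with a modified scheme [KLP]. Exponential convergence in the plane was known in the isotropic case [JMPS] and for smooth elliptic norms [KK]. Eventual regularity in the isotropic case is proved in [AJJ].

### What is new

Kim's argument has five main components:

- a regularity theory for almost-minimizers (compare [ANP]);
- a case analysis showing that each discrete step translates the edges;
- estimates for the Lagrange multiplier and the truncation error;
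- a stability theory for the discontinuous ODE;
- a quantitative Alexandrov theorem for regular sets.

We replace them by two observations.

*For Theorem A*, we trap $E_k$ between two parallel sets of $S(k\tau)$. The nonlocal term shifts both barriers equally, so it does not affect the width of the strip between them. The area penalty keeps $\partial S(k\tau)$ inside the strip. We never determine the shape of $E_k$.

*For Theorem B*, we vary each boundary curve $\gamma$ freely, allowing crossings. Convex duality gives a curve $z$ on $\partial W$ with $z'=(\lambda-v)\gamma'$, where $v$ is the discrete velocity. The Łojasiewicz inequality then follows because a $2\times2$ Gram determinant is unchanged when $z$ is replaced by $z-\lambda\gamma$.

As by-products, Theorem A gains the rate $\tau$ and stability under rough perturbations. Both theorems hold for every polygon, and Theorem B(1) holds for every anisotropy.

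Several ideas are borrowed. Exchanging mass across two barriers, and restarting the ODE at a good time, come from [K]. Calibrations are a standard tool for such flows [CN, L]. Lemma 4 is the usual density argument of [LS, MSS]. The Łojasiewicz strategy is from [JMPS], and comparing a curve with its Cahn–Hoffman image is from [KK].

We use no result of [K]. Beyond textbook facts, mostly on sets of finite perimeter [M], we need only the following theorem. Write $N_\gamma$ for the winding number function of a closed curve $\gamma$.

**Decomposition theorem** [ACMM]. *If $E\subset\mathbb R^2$ is bounded and has finite perimeter, there are at most countably many oriented rectifiable Jordan curves $\gamma_j$ with $\chi_E=\sum N_{\gamma_j}$ a.e. and $\mathcal H^1(\partial^*E)=\sum\operatorname{length}(\gamma_j)$. Thus, up to null sets, they cover $\partial^*E$ once, with $E$ on their left.*

Throughout, $c$ and $C$ are positive constants that may change from line to line.

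## 2. The ODE flow

In §§2–3, $W$ is a polygon. This section recalls the definitions of [K] in convenient coordinates.

**Facets and joints.** A bounded open set $S$ is *regular* (Lipschitz $\phi$-regular) if its boundary is Lipschitz and carries a Lipschitz field $X$ with $X\in\partial\phi(\nu_S)$ a.e.

Where $X$ is interior to a side of $W$, the boundary is straight and has the normal of that side. So $X$ is a vertex of $W$ at both ends of each maximal segment with such a normal. We normalize $X$ to be affine on all these segments. Those with different vertices at their two ends are the *facets*. There are finitely many, since $X$ is Lipschitz.

On a facet $I$, the derivative of $X$ is $\kappa_I$ times the unit tangent. Here $\kappa_I=\pm L_I/|I|$, where $L_I$ is the length of the corresponding side of $W$. We call $I$ positive or negative according to the sign of $\kappa_I$.

The arc $J$ between two consecutive facets, possibly a point, is a *joint*. On it $X$ is a constant vertex $p_J$, and $\kappa=0$. Facets and joints are the regular and fuzzy edges of [K]. Put $\bar\kappa=P(S)^{-1}\int_{\partial S}\kappa\,\phi(\nu_S)$.

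**Tubes.** Call $\rho>0$ a *tube radius* of $S$ if, for each $|s|\le\rho$, the map $y\mapsto y+sX(y)$ is a bijection from $\partial S$ onto $\{d_S=s\}$. We say that $y+sX(y)$ lies *over* $y$. The level curve $\{d_S=s\}$ consists of the arcs $J+sp_J$ and of segments parallel to the facets, of lengths $(1+s\kappa_I)|I|$. In particular $|\kappa|<1/\rho$.

**Lemma 1.** *Every regular set $S$ has a tube radius. If $\rho$ is one, $|a|,|b|<\rho$, and $\{d_S<a\}\subset F\subset\{d_S\le b\}$, then $d_S-b\le d_F\le d_S-a$ on $\mathbb R^2$.*

*Proof.* Near $y_0\in\partial S$, the boundary is a Lipschitz graph in the direction $X(y_0)$. The map $(y,s)\mapsto y+sX(y)$ is there a small Lipschitz perturbation of $y+sX(y_0)$. By compactness, $(y,s)$ are bi-Lipschitz coordinates near $\partial S$ for $|s|\le2\rho$, if $\rho$ is small.

The function $s$ has gradient $\nu_S/\phi(\nu_S)$ a.e. Extended by $\pm2\rho$, it therefore satisfies (1), so $|d_S|\ge|s|$. Equality holds in the coordinate region because $\phi^\circ(X)=1$.

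For the second claim, note that from any point the level $b$ can be reached along a path on which (1) is an equality: head for a nearest point of $\partial S$ until the tube is reached, then follow a line $s\mapsto y+sX(y)$. Together with (1), this shows that $\{d_S\le b\}$ has signed distance $d_S-b$. Likewise $\{d_S<a\}$ has signed distance $d_S-a$. Now use monotonicity in $F$. ∎

**Translates.** For a joint $J$, take linear coordinates $(q,r)$ in which $p_J=(0,1)$. The joint and its two neighbouring facets form a graph $r=f(q)$, with $S$ below it. Extend $f$ to $\mathbb R$ by prolonging the facets. The description of the level curves gives
$$d_S=r-f(q)\quad\text{over }J\text{ and its two neighbours.}\tag{2}$$

Let $\ell_I$ be the affine function whose graph contains the neighbour $I$. The slopes of $f$ lie between those of the two sides of $W$ at $p_J$. Hence $f-\ell_I$ is monotone, with $f\le\ell_I$ for positive $I$ and $f\ge\ell_I$ for negative $I$. The two neighbours have either equal signs and different slopes, or opposite signs and distinct parallel lines.

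Given numbers $\mu$ and $h_I$ with $h_I\kappa_I\ge0$, the *translate* $S[\mu,h]$ is obtained by changing each $f$ as follows.

1. For each neighbour $I$, replace $f$ by $\min(f,\ell_I-h_I)$ if $I$ is positive, and by $\max(f,\ell_I-h_I)$ if $I$ is negative.
2. Add $\mu$.

So each joint moves by $\mu p_J$ and is trimmed by the moving facets. This is defined as long as the boundary stays embedded, no facet disappears, and parallel neighbours do not meet. Composing translates adds their parameters.

**The flow.** An *ODE flow* on $[0,T]$ is a family of regular sets $S(t)$ with a common tube radius $\rho$, with $t\mapsto d_{S(t)}$ continuous in the uniform norm, and with the following property. There are finitely many *merging times*, at which the list of facets may change, and whenever $(t,t']$ contains none of them,
$$S(t')=S(t)[\mu,h],\qquad \mu=\int_t^{t'}\bar\kappa,\qquad h_I=\int_t^{t'}\kappa_I.\tag{3}$$

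The curvatures of $S[\mu,h]$ are continuous in $(\mu,h)$, except where some $h_I$ takes one of the countably many values at which a facet swallows a straight piece of a joint. Since $h_I$ is strictly monotone in time, this happens at only countably many times. So the Filippov solutions used in [K] solve (3), and our definition covers Kim's flow on every compact subinterval of its lifespan.

The normal velocity $\phi(\nu)(\bar\kappa-\kappa)$ has integral zero, so the area is constant. The boundary moves with bounded speed, so Lemma 1 gives
$$\|d_{S(t')}-d_{S(t)}\|_\infty\le C|t'-t|.\tag{4}$$

Between merging times, the endpoints of the facets have bounded variation in $t$. Indeed, the $q$-interval of a joint only shrinks, unless the joint has become the crossing point of two nonparallel lines, which moves with bounded speed.

Let $\omega(t,t')$ be the sum of $t'-t$, the number of merging times in $(t,t']$, and the variation of all endpoints during $[t,t']$, taken between merging times. This is a finite, additive function of the interval.

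## 3. Proof of Theorem A

Fix $0\le t<t'=t+\tau\le T$ and write
$$u=d_{S(t')},\qquad \mu=\int_t^{t'}\bar\kappa,\qquad\omega=\omega(t,t').$$
Constants depend only on $W$ and the ODE flow. We first construct a calibration for one time step of that flow.

**Lemma 2.** *There is a compactly supported Lipschitz field $z:\mathbb R^2\to W$ such that $z\in\partial\phi(\nu)$ a.e. on each curve $\{u=s\}$ with $|s|\le\rho/4$, and, for a constant $K$,*
$$|d_{S(t)}+\tau\operatorname{div}z-u-\mu|\le K\tau(|u|+\omega)\quad\text{a.e. in }\mathbb R^2.\tag{5}$$

*Proof.* The function $g=(u+\mu-d_{S(t)})/\tau$ is Lipschitz, and $|g|\le C$ by (4). We need $\operatorname{div}z=g+O(|u|+\omega)$. It suffices to construct $z$ on $U=\{|u|\le\rho/2\}$, and then to multiply by a cutoff equal to $1$ on $\{|u|\le\rho/4\}$. Unless stated otherwise, facets, joints, $X$ and $\kappa$ refer to $S(t')$.

If $\omega$ exceeds a small fixed constant, take $z(y+sX(y))=X(y)$. Its divergence $\kappa/(1+s\kappa)$ is bounded, which is enough.

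Otherwise (3) holds, and the endpoints of the facets move by at most $\omega$. This is small compared with $\rho$ and with the facet lengths. So at each point of $U$, formula (2) applies at both times in the coordinates of a single joint. It shows that $\tau g$ is the amount subtracted from $f$ by the truncations. Consequently:

- $g=0$ over each nondegenerate joint;
- $\kappa_Ig\ge0$ over each facet $I$;
- on a level segment $\Sigma$ of $u$ over $I$, we have $g=h_I/\tau=\kappa_I+O(\omega)$, except within $C\omega$ of the ends.

In particular,
$$\int_\Sigma g=\kappa_I|I|\,(1+u\kappa_I)+O(\omega).$$
This is bounded away from zero, since $\kappa_I|I|=\pm L_I$ and $1+u\kappa_I\ge\frac12$.

Put $z=p_J$ over each joint. On $\Sigma=[x_-,x_+]$, with vertices $p_\pm$ assigned to its ends, put
$$z(x)=p_-+(p_+-p_-)\,\frac{\int_{[x_-,x]}g}{\int_\Sigma g}.$$
These pieces form a Lipschitz field. As $g$ has one sign on $\Sigma$, we have $z\in[p_-,p_+]=\partial\phi(\nu_I)$ there.

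Over the joints, $\operatorname{div}z=0=g$. Over $I$, the vector $p_+-p_-$ is $\kappa_I|I|$ times the unit direction of $\Sigma$, so
$$\operatorname{div}z=\frac{\kappa_I|I|\,g}{\int_\Sigma g}=g+O(|u|+\omega).\qquad∎$$

The next lemma is the only place where the proof of Theorem A uses minimality.

**Lemma 3.** *Let $\tau$ be so small that $4K\tau\le1$ and $|\mu|\le\sqrt\tau\le\rho/4$. Suppose that*
$$d_{S(t)}-b\le d_F\le d_{S(t)}-a,\qquad a\le0\le b,\qquad w:=\frac{b-a+2K\tau\omega}{1-2K\tau}\le\frac\rho4 .$$
*Then for every minimizer $E$ of $\mathcal F$ there are $\alpha\le0\le\beta$ with $\beta-\alpha=w$ and $u-\beta\le d_E\le u-\alpha$.*

*Proof.* Put $\eta=K\tau(w+\omega)$, so that $w=b-a+2\eta$. For $|\sigma|\le\sqrt\tau$ define
$$\alpha=a-\mu-\eta+\sigma,\qquad\beta=b-\mu+\eta+\sigma,\qquad G=\big(E\cup\{u<\alpha\}\big)\cap\{u<\beta\}.$$
The area $|G|$ is continuous in $\sigma$. So we can choose $\sigma$ such that one of the following holds:

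- $|G|=m$;
- $|G|>m$ and $\sigma=-\sqrt\tau$;
- $|G|<m$ and $\sigma=\sqrt\tau$.

In each case $V=|G|$ minimizes the function $\Pi(V)=\sigma V+\sqrt\tau\,|V-m|$.

If $\alpha>0$, then $|G|>|S(t')|=m$, so $\sigma=-\sqrt\tau$, which forces $\alpha\le0$. Hence $\alpha\le0$, and similarly $\beta\ge0$. In particular $|\alpha|,|\beta|\le w$.

Let $z$ be the field of Lemma 2. Put $Q(A)=P(A)-\int_A\operatorname{div}z$ and $H=d_F+\tau\operatorname{div}z$. Then
$$\tau\mathcal F(A)=\tau Q(A)+\int_A(H-\sigma)+\Pi(|A|).$$
We compare $A=G$ with $A=E$ term by term. We already know that $\Pi(|G|)\le\Pi(|E|)$.

By the divergence theorem, $Q\ge0$, and $Q$ vanishes on $\{u<\alpha\}$ and on $\{u<\beta\}$. Like the perimeter, $Q$ is submodular:
$$Q(A\cup B)+Q(A\cap B)\le Q(A)+Q(B).$$
So union or intersection with either of these two sets does not increase $Q$. Thus $Q(G)\le Q(E)$.

By (5),
$$u+\mu-b-K\tau(|u|+\omega)\le H\le u+\mu-a+K\tau(|u|+\omega).$$
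Both bounds are strictly increasing in $u$. By the choice of $\eta$, it follows that $H>\sigma$ on $\{u>\beta\}$ and $H<\sigma$ on $\{u<\alpha\}$. Hence $\int_G(H-\sigma)<\int_E(H-\sigma)$ unless $|E\Delta G|=0$.

Since $E$ is a minimizer, $E=G$ a.e. Thus $\{u<\alpha\}\subset E\subset\{u\le\beta\}$, and Lemma 1 finishes the proof. ∎

*Proof of Theorem A.* Start with $b=-a=\|d_{E_0}-d_{S(0)}\|_\infty$ and $w_0=b-a$, and iterate Lemma 3. Since $\omega$ is additive, the widths satisfy
$$w_k\le e^{4KT}\big(w_0+2K\tau\,\omega(0,T)\big)\qquad(k\tau\le T).$$
For small $\delta$ this is at most $\rho/4$, so the lemma applies at every step. It gives $\|d_{E_k}-d_{S(k\tau)}\|_\infty\le w_k$, and (4) covers the intermediate times. ∎

## 4. One step from an arbitrary set

In this section $W$ need not be a polygon, $F$ is bounded and nonempty, and $E$ minimizes $\mathcal F$.

**Lemma 4.** *The set $E$ is bounded and, with $C=C(W)$,*
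$$\int_{\partial^*E}d_F^2\le C\int_{E\Delta F}|d_F|,\qquad |\{|d_E|\le l\}|\le C\,l\,P(E)\quad(0<l\le\sqrt\tau).$$

*Proof.* Let $x\in\partial E$, $B_r=B_r(x)$, and $V(r)=|E\cap B_r|>0$. Comparison with $E\setminus B_r$ gives, for a.e. $r$,
$$P(E;B_r)+\frac1\tau\int_{E\cap B_r}d_F\le CV'+\frac V{\sqrt\tau}.\tag{6}$$
The isoperimetric inequality gives $c\sqrt V\le P(E;B_r)+V'$. If $d_F(x)\ge-M\sqrt\tau$, the volume terms in (6) can be absorbed for $r\le c_M\sqrt\tau$. Then $V'\ge c\sqrt V$, and so $V\ge cr^2$.

Taking $M=0$ and $r$ of order $\sqrt\tau$ in (6), and using $V'\le2\pi r$, we obtain $d_F\le C\sqrt\tau$ on $\partial E$. The same argument with $E\cup B_r$ treats the complement and gives $d_F\ge-C\sqrt\tau$. So $E$ is bounded, and one value of $M$ works for all $x$. With (6) and the relative isoperimetric inequality, we get
$$|E\cap B_r|,\ |B_r\setminus E|\ge cr^2,\qquad cr\le P(E;B_r)\le Cr\qquad(r\le\sqrt\tau).$$

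If $d_F(x)\ne0$, take $r=c|d_F(x)|$ with $c$ small. On $B_{5r}$, the function $d_F$ has constant sign and $|d_F|$ is comparable to $r$. Thus
$$\int_{\partial^*E\cap B_{5r}}d_F^2\le Cr^3\le C\int_{(E\Delta F)\cap B_r}|d_F|.$$
Vitali's covering lemma gives the first estimate.

For the second, take a maximal disjoint family of balls of radius $l$ centred on $\partial E$. It has at most $CP(E)/l$ members, and the concentric balls of radius $Cl$ cover $\{|d_E|\le l\}$. ∎

Write $a\wedge b=\det(a,b)$ and $\psi(\xi)=\max_{z\in W}z\wedge\xi$. If $\xi$ is the unit tangent of a boundary with the set on its left, then $z\wedge\xi=z\cdot\nu$ and $\psi(\xi)=\phi(\nu)$.

Parametrize the curves of the decomposition theorem by arclength. Together they form a map $\gamma$ defined on a disjoint union $\Gamma$ of circles $\Gamma_j$. Put $v=d_F(\gamma)/\tau$.

**Lemma 5.** *There are finitely many curves. There are a Lipschitz map $z:\Gamma\to\partial W$ and a number $\lambda$ such that*
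$$z\wedge\gamma'=\psi(\gamma'),\qquad z'=(\lambda-v)\gamma'\quad\text{a.e.}\tag{7}$$
*If $|E|\ne m$, then $|\lambda|=\tau^{-1/2}$.*

*Proof.* Extend $\mathcal F$ to integer-valued $BV$ functions supported in a fixed large ball:
$$\mathcal F(N)=\int\phi(-DN)+\frac1\tau\int N d_F+\frac1{\sqrt\tau}\Big|\int N-m\Big|.$$
The sum of the last two terms is $\Lambda$-Lipschitz in $L^1$, for some $\Lambda$.

We claim that $\chi_E$ is an $L^1$-local minimizer in this class. Put $G=\{N\ge1\}$ and $M=N-\chi_G$, so that $|M|\le|N-\chi_E|$. By the coarea formula,
$$\int\phi(-DN)=P(G)+\int\phi(-DM).$$
By the Sobolev inequality and the integrality of $M$, we have $\int\phi(-DM)\ge c\|M\|_2\ge c\|M\|_1^{1/2}$. Hence
$$\mathcal F(N)\ge\mathcal F(G)+c\|M\|_1^{1/2}-\Lambda\|M\|_1\ge\mathcal F(E)$$
when $\|N-\chi_E\|_1$ is small, as claimed.

For a very short curve $\gamma_j$, the competitor $\chi_E-N_{\gamma_j}$ would give $c|\Gamma_j|\le\Lambda\|N_{\gamma_j}\|_1\le\Lambda|\Gamma_j|^2$, which is impossible. So there are finitely many curves.

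Now let $\xi:\Gamma\to\mathbb R^2$ be smooth, and use the total winding number $N_h$ of $\gamma+h\xi$ as a competitor. Green's formula gives $\int\phi(-DN_h)\le\int_\Gamma\psi(\gamma'+h\xi')$, with equality at $h=0$. The area formula for the linear homotopy gives $\|N_h-\chi_E\|_1=O(h)$ and, for continuous $f$,
$$\int f\,(N_h-\chi_E)=h\int_\Gamma f(\gamma)\,\xi\wedge\gamma'+o(h).$$

Let $\mathcal K$ be the set of pairs $(z,\lambda)$ such that $z\in L^\infty(\Gamma;W)$ satisfies $z\wedge\gamma'=\psi(\gamma')$ a.e., and $-\lambda$ is a subgradient of $V\mapsto\tau^{-1/2}|V-m|$ at $|E|$. This set is convex and weak-$*$ compact. A one-sided derivative of a convex function is a maximum over its subgradients. So differentiating at $h=0^+$ gives
$$\max_{(z,\lambda)\in\mathcal K}\int_\Gamma \big(z\wedge\xi'+(v-\lambda)\,\xi\wedge\gamma'\big)\ge0\qquad\text{for every }\xi.$$

Thus no test function strictly separates $0$ from the compact convex set of distributions $\{z'+(v-\lambda)\gamma':(z,\lambda)\in\mathcal K\}$. By the Hahn–Banach theorem, this set contains $0$. This is (7), which also shows that $z$ is Lipschitz with values in $\partial W$. ∎

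Define
$$\mathcal E=P(E)+\tau^{-1/2}\big||E|-m\big|,\qquad\varepsilon=\int_\Gamma|v|.$$

**Lemma 6.** *Suppose $\mathcal E\le M$. There are $c,C$, depending only on $W,m,M$, such that the following hold for $\tau\le c$.*

(a) *We have $|\lambda|\le C(1+\varepsilon)$, and for some integer $n$,*
$$\big|\mathcal E^2-4nm|W|\big|\le C\varepsilon^2.$$

(b) *If $\varepsilon\le c$, then $\lambda>0$, there are exactly $n$ curves, and $z$ goes once counterclockwise around $\partial W$ on each. With $R=\sqrt{m/(n|W|)}$ and suitable points $x_j$,*
$$|\gamma-x_j-Rz|\le C\varepsilon\quad\text{on }\Gamma_j.\tag{8}$$
*Up to a null set, $E$ is the disjoint union of the interiors of the curves. The $j$th interior lies between the sets $x_j+(R\pm C\varepsilon)W$.*

*Proof.* Consider Minkowski's mixed-area form $\langle a,b\rangle=\int_\Gamma a\wedge b'$. It is symmetric, and it is unchanged when a constant is added to $a$ on any circle. Hence $|\langle a,b\rangle|\le\|a'\|_1\|b'\|_1$.

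Let $n_j$ be the degree of $z:\Gamma_j\to\partial W$, and put $n=\sum n_j$. Then
$$\langle\gamma,\gamma\rangle=2|E|,\qquad\langle z,\gamma\rangle=P(E),\qquad\langle z,z\rangle=2n|W|.$$
By (7), the curve $\zeta=z-\lambda\gamma$ satisfies $\|\zeta'\|_1=\varepsilon$. Also $\|\gamma'\|_1\le C$. Therefore
$$P(E)-2\lambda|E|=\langle\zeta,\gamma\rangle=O(\varepsilon).\tag{9}$$
The pairs $(z,\gamma)$ and $(\zeta,\gamma)$ have the same Gram determinant, so
$$\boxed{\,P(E)^2-4n|W||E|=\langle\zeta,\gamma\rangle^2-\langle\zeta,\zeta\rangle\langle\gamma,\gamma\rangle=O(\varepsilon^2).\,}\tag{10}$$

(a) For small $\tau$ we have $|E|\ge m/2$, so (9) gives the bound on $\lambda$. If $\varepsilon\le1$, then $|\lambda|<\tau^{-1/2}$. Hence $|E|=m$, and (10) is the desired inequality. If $\varepsilon>1$, the inequality holds trivially for a suitable integer.

(b) The isoperimetric inequality gives $P(E)\ge c$. So (9) and (10) give $1\le n\le C$ and $\lambda=1/R+O(\varepsilon)$. As $\zeta$ oscillates by at most $\varepsilon$ on each circle, (8) follows.

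Put $P_j=\int_{\Gamma_j}z\wedge\gamma'$. The inequalities
$$c|\Gamma_j|\le P_j\le|\Gamma_j|\int_{\Gamma_j}|z'|\le|\Gamma_j|\,(\lambda|\Gamma_j|+\varepsilon)$$
show that $P_j\ge c$ when $\varepsilon$ is small. Hence
$$2n_j|W|=\lambda P_j+\int_{\Gamma_j}z\wedge\zeta'=\lambda P_j+O(\varepsilon)>0.$$

By (8) and a linear homotopy, $N_{\gamma_j}$ equals $n_j$ on $x_j+(R-C\varepsilon)W$ and vanishes outside $x_j+(R+C\varepsilon)W$. Since $\gamma_j$ is a Jordan curve, $n_j=1$. Finally, $\chi_E=\sum N_{\gamma_j}$ shows that the interiors are disjoint. ∎

## 5. Proof of Theorem B

### Part 1

Let $\mathcal E_k$ and $\varepsilon_k$ be the quantities of §4 for $E_k$, and let $D_k=\int_{E_k\Delta E_{k-1}}|d_{E_{k-1}}|$. Comparing $E_k$ with $E_{k-1}$, and then using Lemma 4 and the Cauchy–Schwarz inequality, we get
$$D_k\le\tau(\mathcal E_{k-1}-\mathcal E_k),\qquad\tau\varepsilon_k^2\le C(\mathcal E_{k-1}-\mathcal E_k).\tag{11}$$
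In particular $\mathcal E_k\le P(E_0)$, so Lemma 6 applies and $|E(t)|=m$.

*Decay of the energy.* By Helly's theorem we may assume that $\mathcal E_{\lfloor t/\tau\rfloor}$ converges for every $t$ to a nonincreasing function $\mathcal E(t)$. Put
$$\mathcal G(t)=\mathcal E(t)-\mathcal E(\infty),\qquad\varepsilon(t)=\liminf_{\tau\to0}\varepsilon_{\lfloor t/\tau\rfloor},\qquad Y(t)=\int_t^\infty\varepsilon(s)^2\,ds.$$
Fatou's lemma, (11) and Lemma 6(a) give, for $t>0$,
$$Y(t)\le C\mathcal G(t),\qquad\operatorname{dist}\big(\mathcal E(t)^2,\,4m|W|\mathbb Z\big)\le C\varepsilon(t)^2.$$
As $Y$ is finite, $\mathcal E(\infty)^2=4nm|W|$ for an integer $n$. The isoperimetric inequality gives $n\geq1$.

For large $t$ it follows that $\mathcal G\le C\varepsilon^2$, and so $Y\le-CY'$ a.e. Thus $Y$ decays exponentially. So does $\mathcal G$, because $\mathcal G(t+1)\le\int_t^{t+1}\mathcal G\le CY(t)$.

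*Convergence of the sets.* For $k\ge2$ and $l\le\sqrt\tau$, Lemma 4 applied to $E_{k-1}$ gives
$$|E_k\Delta E_{k-1}|\le Cl+D_k/l.$$
Take $l=a\tau$ with $a>0$ fixed, sum using (11), and let $\tau\to0$. This yields
$$|E(t')\Delta E(t)|\le Ca+\mathcal G(t)/a\qquad(0<t\le t'\le t+1).$$
Optimizing in $a$ bounds the left side by $C\sqrt{\mathcal G(t)}$. So $E(t)$ converges exponentially in $L^1$ to a set $E_\infty$ of area $m$.

*The limit.* Put $\delta_t=e^{-ct}$, with $c$ small compared with the decay rates above. For every large $t$, the decay of $Y$ provides a time
$$t^*\in[t-\delta_t,t]\quad\text{with}\quad\varepsilon(t^*)<\delta_t.$$
Along a subsequence of time steps depending on $t$, Lemma 6(b) applies to $E^\tau(t^*)$ with $\varepsilon<\delta_t$. The number of curves is the integer $n$ above, since $\mathcal E(t^*)$ is close to $\mathcal E(\infty)$.

The centres stay bounded as $\tau\to0$, because the sets converge in $L^1$. So there are points $x_j(t)$ such that $E(t^*)$ lies between the two unions
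$$\bigcup_{j=1}^n\big(x_j(t)+(R\pm C\delta_t)W\big),$$
and the smaller shapes do not overlap. For the same reason, the points $x_j(t)$ stay bounded as $t\to\infty$. Passing to a subsequence, we find that $E_\infty=\bigcup_j(x_j+RW)$ up to a null set, with disjoint interiors. This proves part 1.

### Part 2

Now $W$ is a polygon and the shapes $x_j+RW$ are the components of $E_\infty$. So, after renumbering, $x_j(t)\to x_j$. Since $|RW\Delta(x+RW)|\ge c|x|$ for small $x$, part 1 gives $|x_j(t)-x_j|\le C\delta_t$.

Let $\mathcal R_\delta$ be the class of sets bounded by $n$ curves of the following kind. The $j$th curve consists of segments with the outer normals of the sides of $W$, in order, joined by arcs which may be points. The arc corresponding to a vertex $p$ satisfies $p\in\partial\phi(\nu)$ a.e. and lies in the closed $\delta$-ball about $x_j+Rp$.

Fix a small $\delta^*$. The sets of $\mathcal R_{\delta^*}$ are regular, and their facets are positive, with lengths close to $RL_I$. They have a common tube radius, since all constants in the proof of Lemma 1 are uniform on this class.

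For $\delta\le\delta^*$, the class $\mathcal R_\delta$ is compact under uniform convergence of signed distances. This follows from the Arzelà–Ascoli theorem, because $p\in\partial\phi(\nu)$ says exactly that the slope of the graph function $f$ lies in a fixed closed interval.

*Step 1: $E(t^*)\in\mathcal R_{C\delta_t}$.* Take a curve of $E^\tau(t^*)$. Let $\theta$ be the counterclockwise arclength coordinate of $z$ on $\partial W$, lifted to a function on $\mathbb R$. By (7), $|z'|=|\lambda-v|$ and $z\wedge z'=(\lambda-v)\psi(\gamma')$. Hence
$$\theta'=\lambda-v.\tag{12}$$
Since $\lambda>0$ and $z$ has degree one, $\theta$ never backtracks by more than $\varepsilon<\delta_t$.

Mark the points of $\partial W$ at arclength $2\delta_t$ from a vertex, and cut the curve at the first times when $\theta$ reaches these marks. The pieces alternate between two kinds.

- On the first kind, $z$ stays interior to a side. So $\gamma$ is a segment with the normal of that side.
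- On the second kind, $z$ stays within $3\delta_t$ of a vertex $p$. So $p\in\partial\phi(\nu)$, and by (8) the piece lies within $C\delta_t$ of $x_j+Rp$.

Thus $E^\tau(t^*)\in\mathcal R_{C\delta_t}$. By compactness, $E(t^*)\in\mathcal R_{C\delta_t}$, and $d_{E^\tau(t^*)}\to d_{E(t^*)}$ uniformly along the subsequence.

*Step 2: an ODE flow from $S=E(t^*)$ exists for a time $T_0>0$ independent of $t$.* For large $t$, and for $|\mu|\le c$ and $0\le h_I\le c$, the translate $S[\mu,h]$ lies in $\mathcal R_{\delta^*}$. In this range the system $\dot\mu=\bar\kappa$, $\dot h_I=\kappa_I$ has a bounded right side, with $\kappa_I$ bounded below by a positive constant.

Its Euler polygons from $(0,0)$ therefore have a uniformly convergent subsequence on a fixed interval $[0,T_0]$. In the limit, each $h_I$ is strictly increasing. By §2, the right side is then continuous at the limit point for all but countably many times. Dominated convergence gives (3).

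*Step 3: the flat flow follows this ODE flow.* Apply Theorem A to the discrete flows starting from $E^\tau(t^*)$. By Step 1, the initial error tends to zero. So $E(t^*+s)$ equals the ODE flow of Step 2 for $0\le s<T_0$.

Hence $E(\cdot)$ is an ODE flow without merging times on $[t,t+T_0/2]$ for every large $t$, and so it is one from some time on. Moreover, by (4), for large $t$,
$$d_H(E(t),E_\infty)\le C(t-t^*)+d_H(E(t^*),E_\infty)\le Ce^{-ct}.$$

*Step 4: the remaining times.* To extend this estimate to all $t\ge0$, it suffices to bound $E(t)$ on bounded time intervals. The maximum of $|x|$ over $\overline{E_k}$ is attained at a point $y$ of a counterclockwise boundary curve.

Suppose that $\lambda-v<0$ at $y$. Formula (12) holds at every step, so $z$ moves strictly clockwise nearby, and the curve is straight or turns right at $y$. Its interior then contains a half-disc centred at $y$, which contradicts the maximality of $|y|$.

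So $d_{E_{k-1}}(y)\le\tau\lambda\le C\tau(1+\varepsilon_k)$ by Lemma 6(a). That is,
$$\sup_{E_k}|x|\le\sup_{E_{k-1}}|x|+C\tau(1+\varepsilon_k).$$
Summing and using (11) gives $E(t)\subset B_{C(1+t)}(0)$. This completes the proof of Theorem B. ∎
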